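\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Floer theory in $b$-symplectic geometry]{Floer theory for Lagrangian and coisotropic submanifolds in $b$-symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop Lagrangian Floer theory on closed $b$-symplectic manifolds of any dimension. Blowing up compact leaves of the degeneracy locus turns $b$-Lagrangian submanifolds into closed Lagrangian submanifolds of a tame symplectic manifold. We prove the Arnold inequalities for $b$-Lagrangian submanifolds, with $b$-cohomology as the lower bound and with no assumption on the leaves. We also obtain a leafwise fixed point theorem for strong $b$-coisotropic submanifolds, and determine the homotopy type of exact $b$-Lagrangians in $b$-cotangent bundles.
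\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A closed Lagrangian submanifold of a symplectic manifold is rigid in two senses. Locally, it determines its neighborhood. Globally, Floer \cite{Floer} and Chekanov \cite{Chekanov} showed that it must meet its Hamiltonian deformations in many points, provided that it is weakly exact or that the deformation has small energy. For coisotropic submanifolds the local statement is Gotay's theorem, and the global one concerns leafwise fixed points \cite{Moser,Ziltener}.

A $b$-symplectic form on a manifold $M$ is a symplectic form with a logarithmic pole along a hypersurface $Z$. Its inverse is a Poisson structure, whose symplectic leaves foliate $Z$ in codimension one \cite{GMP}. In this setting the local theory is known. Geudens and Zambon \cite{GZ} proved a normal form around coisotropic submanifolds transverse to $Z$, extending the Lagrangian case due to Kirchhoff-Lukat \cite{KLthesis}. This paper is about the global theory.

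The difficulty is that Floer trajectories have to cross $Z$. A Hamiltonian isotopy can move intersection points from one side of $Z$ to the other, so the components of $M\setminus Z$ cannot be treated separately. But for the natural almost complex structures, those on the $b$-tangent bundle, $Z$ lies at infinite distance. Kirchhoff-Lukat \cite{KL} solved this problem on oriented surfaces, by a combinatorial count of lunes that may pass through $Z$, and left higher dimensions open. We are not aware of an earlier construction in dimension greater than two.

\bigskip
\textbf{Main results.}
Let $(M,Z,\omega)$ be a closed $b$-symplectic manifold, not necessarily orientable. A \emph{$b$-Lagrangian} is a submanifold transverse to $Z$ that is Lagrangian away from $Z$. Hamiltonians are smooth functions $H$ on $[0,1]\times M$. We write $\varphi$ for the time-one map and $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. A disc with boundary on a $b$-Lagrangian $L$ has a finite regularized area, and $L$ is \emph{weakly exact} if all these areas vanish. Our main result is Theorem \ref{arnold}:

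\begin{thmnonumber}
For every closed $b$-Lagrangian $L$ there is $\hbar\in(0,\infty]$, equal to $\infty$ if $L$ is weakly exact, with the following property. If $\|H\|<\hbar$ and $\varphi(L)$ is transverse to $L$, then
\begin{align*}
\#\big((L\cap\varphi(L))\setminus Z\big)&\ \ge\ \dim H^*(L;\ZZ_2),\\
\#\big(L\cap\varphi(L)\cap Z\big)&\ \ge\ \dim H^*(L\cap Z;\ZZ_2).
\end{align*}
\end{thmnonumber}

The $b$-cohomology of $L$ is $H^*(L;\RR)\oplus H^{*-1}(L\cap Z;\RR)$ \cite{GMP}, so its dimension bounds the total number of intersection points from below. Both inequalities are sharp. The second is a statement about the leaves of $Z$; the first is the one that requires crossing $Z$.

The tool that lets us cross is the following (Proposition \ref{blowup}, Lemma \ref{lift} and Corollary \ref{bijection}).

\begin{thmnonumber}
Let $F\subset Z$ be a finite union of compact symplectic leaves. There are a tame symplectic manifold $Y$ and a Poisson map $\pi\colon Y\to M$ which is a diffeomorphism over $M\setminus Z$. Hamiltonian flows lift to $Y$, and every closed $b$-Lagrangian with $L\cap Z\subset F$ lifts to a closed Lagrangian submanifold of $Y$.
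\end{thmnonumber}

Locally $\pi$ is the substitution $y=xp$, which turns $\frac{dx}{x}\wedge dy$ into $dx\wedge dp$. It yields a Floer cohomology for pairs of $b$-Lagrangians in every dimension (Theorem \ref{HF}). When the leaves are dense there is nothing to blow up. We then deform $\omega$ away from the given isotopy, and show that the energy threshold does not depend on the deformation.

We give two further applications. Exact $b$-Lagrangians in the $b$-cotangent bundle of $(N,Z_N)$ have the homotopy type of that pair (Theorem \ref{nearby}). For the strong $b$-coisotropic submanifolds of \cite{GZ} we prove the following (see Theorem \ref{leafwise} for the full statement).

\begin{thmnonumber}
Let $C$ be a closed strong $b$-coisotropic submanifold with smooth quotient. Suppose that $\varphi$ is nondegenerate along $C$, and that $\|H\|$ is less than the infimum of the positive regularized areas of discs with boundary in a characteristic leaf. Then $\varphi$ has at least $\dim H^*(C;\ZZ_2)$ leafwise fixed points in $C\setminus Z$.
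\end{thmnonumber}

\bigskip
Several ingredients are borrowed. Poisson blow-ups go back to Polishchuk \cite{Pol}, and Gualtieri and Li \cite{GuLi} used blow-ups of the kind below to construct symplectic groupoids. Making the leaves compact is Tischler's argument, as adapted in \cite{Cav,MOT}. Replacing a coisotropic submanifold by the graph of its quotient map is Ziltener's idea \cite{Ziltener}. The holomorphic curve theory we use is that of \cite{Floer,Chekanov,Sikorav}. For holomorphic curves with $Z$ at infinity see Alboresi \cite{Alboresi}, and for periodic orbits of Hamiltonians with prescribed behavior near $Z$ see Brugu\'es, Miranda and Oms \cite{BMO}.

We do not treat Hamiltonians with logarithmic singularities, nor coisotropic submanifolds with singular quotient. The Floer groups, unlike the inequalities, are constructed only for compact leaves.

\section{Background}\label{sec:background}

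This section fixes notation, defines regularized areas, and states the result from symplectic topology that we use.

\subsection{$b$-symplectic and log-symplectic forms}

Let $(M,Z,\omega)$ be a closed $b$-symplectic manifold, and let $x$ denote a local defining function for $Z$. Contracting $\omega$ with $x\partial_x$ along $Z$ gives the \emph{residue} $\theta\in\Omega^1(Z)$. It is closed and nowhere zero, and the symplectic leaves in $Z$ are the leaves of $\ker\theta$. On each component of $Z$ they are all compact or all dense, according to whether the periods of $\theta$ form a discrete group. If $L$ is $b$-Lagrangian, then $\theta$ pulls back to zero on $L\cap Z$. So each component of $L\cap Z$ is a Lagrangian submanifold of a leaf.

We will also need poles along a normal crossing divisor. By this we mean a finite union $D$ of closed embedded hypersurfaces of a manifold $X$, given locally by $x_1\cdots x_j=0$. The logarithmic tangent bundle has the local frame $x_1\partial_{x_1},\dots,x_j\partial_{x_j},\partial_{x_{j+1}},\dots$. A \emph{log-symplectic form} on $(X,D)$ is a closed nondegenerate $2$-form on this bundle. The Hamiltonian vector field of a smooth function is a section of the bundle, so its flow preserves each hypersurface.

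\subsection{Regularized areas}

Let $\wt\theta$ be a closed extension of $\theta$ to a tubular neighborhood $U$ of $Z$. Let $\ell$ be a function on $M\setminus Z$ that vanishes outside a compact subset of $U$, and such that $\ell-\log|x|$ is smooth across $Z$. Then
\[
\sigma:=\omega-d(\ell\,\wt\theta)
\]
is a smooth closed $2$-form on $M$, which we call a \emph{finite part} of $\omega$.

Let $i\colon C\hookrightarrow M$ be a closed submanifold of one of the following two kinds.
\begin{enumerate}[(I)]
\item $C$ is $b$-Lagrangian. We let $q$ be the map from $C$ to a point.
\item $C$ is \emph{strong $b$-coisotropic}, that is, coisotropic and transverse to all symplectic leaves, and its characteristic leaves are the fibers of a submersion $q\colon C\to B$ onto a closed manifold. By \cite[Proposition 3.6]{GZ} there is a $b$-symplectic structure $(B,Z_B,\omega_B)$ such that $q$ is a $b$-map and $q^*\omega_B=i^*\omega$.
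\end{enumerate}
We call $(\ell,\wt\theta)$ \emph{adapted} to $C$ if $i^*\wt\theta=0$ in case (I). In case (II) we require $i^*\wt\theta=q^*\wt\theta_B$ and $i^*\ell=q^*\ell_B$, for some such data on $B$. Then $i^*\sigma=0$, respectively $i^*\sigma=q^*\sigma_B$.

\begin{lemma}\label{finitepart}
Adapted data exist. The integral of $\sigma$ over a disc with boundary in a fiber of $q$ does not depend on them.
\end{lemma}

\begin{proof}
Since $C$ is transverse to $Z$, there is a tubular retraction $r\colon U\to Z$ preserving $C$. In case (I) take $\wt\theta=r^*\theta$. In case (II), the closed forms $i^*r^*\theta$ and $q^*\wt\theta_B$ agree on $C\cap Z$. So near $C\cap Z$ their difference is $dh$, with $h$ vanishing on $C\cap Z$. Extend $h$ to a function vanishing on $Z$ and put $\wt\theta=r^*\theta-dh$. Choose $\ell_B$ with small support, and correct any $\ell$ by a smooth function so that $i^*\ell=q^*\ell_B$.

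Changing $\ell$ by a smooth function $g$ changes $\sigma$ by $-d(g\wt\theta)$. We may therefore shrink the support of $\ell$. Changing $\wt\theta$ by $dh$, with $h|_Z=0$, changes $\sigma$ by $d(h\,d\ell)$, and $h\,d\ell$ is smooth. For adapted data both primitives pull back to zero on the fibers of $q$.
\end{proof}

\begin{defi}
The integral in Lemma \ref{finitepart} is the \emph{regularized area} of the disc. We let $A(C)\in[0,\infty]$ be the infimum of the positive regularized areas. A $b$-Lagrangian $L$ is \emph{weakly exact} if $A(L)=\infty$, that is, if all regularized areas vanish.
\end{defi}

\subsection{Tame manifolds}

A symplectic manifold $(Y,\Omega)$ with a compatible almost complex structure $J$ is \emph{tame} if the metric $\Omega(\cdot,J\cdot)$ is complete, with bounded curvature and positive injectivity radius.

\begin{lemma}\label{tame}
Let $(X,D,\omega)$ be closed and log-symplectic, and let $J$ be a compatible complex structure on the logarithmic tangent bundle. Then $(X\setminus D,\omega,J)$ is tame.
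\end{lemma}

\begin{proof}
Cover $X$ by finitely many adapted charts, and replace the coordinates $x_1,\dots,x_j$ by $\log|x_1|,\dots,\log|x_j|$. Every point of $X\setminus D$ is then the center of a coordinate ball of fixed radius. On these balls the metric is uniformly positive definite, and each of its derivatives is uniformly bounded.
\end{proof}

For a closed Lagrangian $L$ in a tame manifold, let $\hbar(Y,L,J)$ be the infimum of the areas of nonconstant $J$-holomorphic discs with boundary on $L$, and of nonconstant $J$-holomorphic spheres in the components of $Y$ that meet $L$.

\begin{thm}[Chekanov \cite{Chekanov}]\label{chekanov}
Let $\varphi$ be the time-one map of a compactly supported Hamiltonian $H$ with $\|H\|<\hbar(Y,L,J)$. If $\varphi(L)$ is transverse to $L$, then $\#(L\cap\varphi(L))\ge\dim H^*(L;\ZZ_2)$.
\end{thm}

For disconnected $L$ one applies the theorem to each component. It also holds for bounded Hamiltonians with complete flow. Indeed, one can subtract $\min H_t$ and cut off away from the trace of $L$ without increasing the norm.

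\section{The symplectic resolution}\label{sec:resolution}

We work in a setting that covers both Lagrangian and coisotropic submanifolds. Throughout this section, $(X^{2n},D,\omega)$ is a closed log-symplectic manifold with $D=E\cup D'$, where $E$ is one of the hypersurfaces and $D'$ is the union of the others. We assume that \emph{the residue $\vartheta$ of $\omega$ along $E$ is a smooth $1$-form}, that is, it has no poles along $E\cap D'$. The basic example is $(X,E,D')=(M,Z,\emptyset)$.

\subsection{Blowing up a leaf}

Let $x$ be a local defining function for $E$ and $\wt\vartheta$ a closed extension of $\vartheta$. Then
\begin{equation}\label{local}
\omega=\frac{dx}{x}\wedge\wt\vartheta+\tau,
\end{equation}
where $\tau$ has poles only along $D'$. Along $E$ we have $\omega(x\partial_x,\cdot)=\vartheta$. This has two consequences. First, by nondegeneracy, $\vartheta$ is nonzero on every tangent space of every stratum of $E$. Second, $\vartheta(X_H)=-dH(x\partial_x)=0$ along $E$, so Hamiltonian flows preserve the leaves of $\ker\vartheta$.

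Let $F\subset E$ be a finite union of compact leaves, and let $\pi\colon\overline Y\to X$ be the real projective blow-up along $F$. Let $\overline D\subset\overline Y$ be the union of $\pi^{-1}(D')$ and the proper transform of $E$. Note that $\overline D$ does not contain the exceptional divisor.

\begin{prop}\label{blowup}
The form $\Omega:=\pi^*\omega$ is log-symplectic on $(\overline Y,\overline D)$. Hence $Y:=\overline Y\setminus\overline D$ is a tame symplectic manifold.
\end{prop}

\begin{proof}
Near $F$ we can write $\wt\vartheta=dy$ with $y|_F=0$. Around a point of $F$, complete $x,y$ to coordinates $(x,y,z)$, where $z$ includes defining functions for the branches of $D'$. Let $\tau_F$ be the part of $\tau|_{x=y=0}$ that involves neither $dx$ nor $dy$. At points of $F$ the form $dx=x\frac{dx}{x}$ vanishes as a logarithmic form, so $\omega^n=n\,\frac{dx}{x}\wedge dy\wedge\tau_F^{n-1}$ there. Thus $\tau_F$ is a nondegenerate logarithmic form on $F$.

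The blow-up is covered by charts $(x,p,z)$ with $y=xp$, and charts $(v,y,z)$ with $x=vy$. The proper transform of $E$ is $\{v=0\}$, so $\overline D$ has normal crossings. In the two charts,
\[
\Omega=dx\wedge dp+\pi^*\tau,\qquad\qquad \Omega=\frac{dv}{v}\wedge dy+\pi^*\tau .
\]
So $\Omega$ is a closed logarithmic form for $\overline D$, and it remains to check nondegeneracy along the exceptional divisor. There $\pi^*dy=p\,dx$ in the first chart, and $\pi^*dx=v\,dy$ in the second. Hence $\pi^*\tau$ contains no term in $dp$, respectively $dv$, and
\[
\Omega^n=n\,dx\wedge dp\wedge\tau_F^{n-1},\qquad\qquad \Omega^n=n\,\frac{dv}{v}\wedge dy\wedge\tau_F^{n-1}.
\]
Neither vanishes. Tameness follows from Lemma \ref{tame}.
\end{proof}

We call $(Y,\Omega)$ the \emph{resolution along $F$}. It is the union of $X\setminus D$ and a hypersurface $S$, given by $x=0$ in the first chart. The map $S\to F\setminus D'$ is a bundle of affine lines, and $\Omega|_S$ is the pullback of the leaf form. By density, $\pi$ is a Poisson map.

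\subsection{Lifting Lagrangian submanifolds}

\begin{defi}\label{def:reg}
A closed submanifold $L\subset X$ is an \emph{admissible Lagrangian} if it is disjoint from $D'$, transverse to $E$, and Lagrangian away from $E$. A \emph{regularization} of $(\omega,L)$ is a decomposition $\omega=\sigma+d\gamma$ on $X\setminus D$ such that:
\begin{enumerate}[i)]
\item $\sigma$ extends to a smooth form on $X\setminus D'$;
\item $\gamma-\log|x|\,\wt\vartheta$ is smooth across $E\setminus D'$, for some closed extension $\wt\vartheta$ of $\vartheta$;
\item $\sigma$, $\gamma$ and $\wt\vartheta$ pull back to zero on $L$, where they are defined.
\end{enumerate}
\end{defi}

For a $b$-Lagrangian in $M$, adapted data give a regularization with $\gamma=\ell\,\wt\theta$.

\begin{lemma}\label{lift}
Let $L$ and $L'$ be admissible Lagrangians that meet $E$ only in $F$.
\begin{enumerate}[a)]
\item There is a unique closed Lagrangian $\wt L\subset Y$ that $\pi$ maps diffeomorphically onto $L$.
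\item The Hamiltonian flow of $H\circ\pi$ on $Y$ is complete and covers the flow of $H$.
\item The lifts $\wt L$ and $\wt L'$ are disjoint over a point $z\in L\cap L'\cap E$ if and only if
\begin{equation}\label{slopes}
T_zL+T_zL'+\ker\vartheta_z=T_zX .
\end{equation}
\item Given a regularization of $(\omega,L)$, every disc $u$ in $Y$ with boundary on $\wt L$ satisfies $\int u^*\Omega=\int(\pi\circ u)^*\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) On $L$, the function $x$ is a coordinate and $y$ vanishes where $x$ does. So $p=y/x$ is smooth on $L$, and the inclusion lifts to an embedding into $Y$. The image is Lagrangian on a dense subset, hence everywhere.

b) The Hamiltonian vector field of $H\circ\pi$ is a vector field on the closed manifold $\overline Y$, tangent to $\overline D$. It is $\pi$-related to $X_H$ over $X\setminus D$, hence everywhere.

c) The point of $\wt L$ over $z$ is the line that $T_zL$ spans in the plane $T_zX/T_zF$, and $T_zF=\ker\vartheta_z$.

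d) Take $y$ to be the primitive, vanishing on $F$, of the form $\wt\vartheta$ in Definition \ref{def:reg}. It vanishes on $L$ near $F$. Let $\chi$ be a cutoff function equal to $1$ near $F$, with small support, and let $|x|$ be a fiberwise norm on a tubular neighborhood of $E$. Put
\[
\wt\gamma=\gamma-d(\chi\,y\log|x|).
\]
Near $S$ this equals $-y\,dx/x=-p\,dx$ plus a smooth form, so $\wt\gamma$ is smooth on $Y$. It pulls back to zero on $\wt L$, and $\Omega=\pi^*\sigma+d\wt\gamma$. Apply Stokes' theorem.
\end{proof}

\begin{cor}\label{bijection}
Let $(X,E,D')=(M,Z,\emptyset)$. Then $L\mapsto\wt L$ is a bijection from the closed $b$-Lagrangians with $L\cap Z\subset F$ to the closed Lagrangians in $Y$ that are transverse to $S$ and on which $\pi$ is injective. Moreover, every sphere in $F$, and every disc in $F$ with boundary on $L\cap Z$, lifts to $(Y,\wt L)$ with the same area.
\end{cor}

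\begin{proof}
Along $S$ the kernel of $d\pi$ is spanned by $\partial_p$, which is the symplectic orthogonal of $TS$. A Lagrangian transverse to $S$ is therefore nowhere tangent to $\ker d\pi$. If $\pi$ is injective on it, its image is an embedded $b$-Lagrangian. This gives the inverse map. For the last statement, $\wt L\cap S$ is a section of the affine bundle $S\to F$ over $L\cap Z$, and it extends to a section over $F$.
\end{proof}

\subsection{Dense leaves}

To handle non-compact leaves, we deform $\omega$ while keeping it fixed near a given Hamiltonian isotopy. Fix a tubular neighborhood $r\colon U\to E$ with a fiberwise norm $|x|$, and put $s=\log|x|$. Fix a function $k\colon\RR\to\RR$ with $0\le k'\le1$, $k=0$ on $[0,\infty)$ and $k'=1$ on $(-\infty,-1]$. For a closed form $\beta\in\Omega^1(E)$ and large $T$, set
\begin{equation}\label{deform}
\omega'=\omega+d\big(k(s+T)\,r^*\beta\big).
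\end{equation}

\begin{lemma}\label{tischler}
Let $L$ be an admissible Lagrangian with a regularization $(\sigma,\gamma)$, and let $\varphi_t$, $t\in[0,1]$, be a Hamiltonian isotopy. There are arbitrarily $C^\infty$-small forms $\beta$ such that, for all large $T$:
\begin{enumerate}[a)]
\item $\omega'$ is log-symplectic, and its residue $\vartheta+\beta$ has compact leaves;
\item $\omega'=\omega$ near $\bigcup_t\varphi_t(L)$;
\item $(\omega',L)$ has a regularization with the same form $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K=\bigcup_t\varphi_t(L\cap E)$ lies in finitely many leaves, and it is compact in the leaf topology. Consider the covering of $E$ defined by the periods of $\vartheta$, on which $\vartheta$ becomes exact. Each leaf lifts to it, so $K$ lifts to a compact set on which the covering map is injective. That map is then injective on a neighborhood of the lift. Hence $\vartheta$ is exact on a compact neighborhood $V$ of $K$, which we take to be a submanifold with boundary.

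The kernel of $H^1(E;\RR)\to H^1(V;\RR)$ is a rational subspace containing $[\vartheta]$. It has a basis represented by closed forms that vanish near $K$. So there are arbitrarily small combinations $\beta$ of these forms for which $[\vartheta+\beta]$ is rational.

We have $\omega'-\omega=k'(s+T)\,ds\wedge r^*\beta$. As a logarithmic form, this has norm at most a constant times that of $\beta$, uniformly in $T$. So $\omega'$ is nondegenerate for small $\beta$. Its residue is nowhere zero and has rational periods, which gives a).

The compact set $\bigcup_t\varphi_t(L)$ meets $E$ in $K$, and $r^*\beta$ vanishes near $K$. So for large $T$ this set is disjoint from the support of $k(s+T)\,r^*\beta$, which gives b). For c), add $k(s+T)\,r^*\beta$ to $\gamma$ and $r^*\beta$ to $\wt\vartheta$.
\end{proof}

\begin{prop}\label{core}
Let $L$ be an admissible Lagrangian with a regularization, and let $H$ be a Hamiltonian. Assume that $L'=\varphi(L)$ is transverse to $L$ away from $E$, and that \eqref{slopes} holds at all points of $L\cap L'\cap E$. Let $\omega'$ be as in Lemma \ref{tischler}, let $Y$ be its resolution along the leaves that meet $L$, and let $J$ make $Y$ tame.
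\begin{enumerate}[a)]
\item If $\|H\|<\hbar(Y,\wt L,J)$, then $\#((L\cap L')\setminus E)\ge\dim H^*(L;\ZZ_2)$.
\item $\hbar(Y,\wt L,J)$ is at least the infimum of the positive values of $\int u^*\sigma$, over discs $u$ in $X\setminus D'$ with boundary on $L$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{tischler} b), the flows of $H$ for $\omega$ and for $\omega'$ agree on $L$, and condition \eqref{slopes} is the same for both forms. By Lemma \ref{lift}, the time-one map of $H\circ\pi$ takes $\wt L$ to $\wt L'$. These lifts are transverse, and their intersection is $(L\cap L')\setminus E$. So a) follows from Theorem \ref{chekanov}.

A sphere in a component of $Y$ that meets $\wt L$ can be joined to $\wt L$ by a path, giving a disc of the same area. So b) follows from Lemma \ref{lift} d) and Lemma \ref{tischler} c).
\end{proof}

\section{$b$-Lagrangian submanifolds and the Arnold inequalities}\label{sec:lagr}

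We now take $(X,E,D')=(M,Z,\emptyset)$. Suppose that two $b$-Lagrangians $L,L'$ are transverse at a point $z\in Z$. Then \eqref{slopes} holds at $z$. Moreover $L\cap Z$ and $L'\cap Z$ are transverse in the leaf through $z$, since their tangent spaces have half its dimension and intersect trivially. We use both facts without further comment.

\subsection{Floer cohomology}

Let $\KK$ be the Novikov field over $\ZZ_2$. Closed Lagrangians in a tame manifold that bound no discs of positive area have a Floer cohomology $HF$ over $\KK$. It is invariant under Hamiltonian isotopies, it is the cohomology of a complex generated by the intersection points when these are transverse, and $HF(L,L)\cong H^*(L;\KK)$. See \cite{Floer}, and \cite{Sikorav} for compactness in tame manifolds.

Fix a finite union $F$ of compact leaves. Let $\mathcal L_F$ be the set of closed $b$-Lagrangians with $L\cap Z\subset F$ whose lifts bound no discs of positive area in $Y$. By Lemma \ref{lift} d), every weakly exact $L$ with $L\cap Z\subset F$ belongs to $\mathcal L_F$.

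\begin{thm}\label{HF}
For $L,L'\in\mathcal L_F$, the vector space
\[
{}^bHF(L,L'):=HF(\wt L,\wt L')\oplus HF(L\cap Z,L'\cap Z),
\]
with summands computed in $Y$ and in $F$, has the following properties.
\begin{enumerate}[a)]
\item It is invariant under Hamiltonian isotopies of $L$ and of $L'$.
\item If $L$ and $L'$ are transverse, it is the cohomology of a complex generated by $L\cap L'$. The first summand accounts for the points outside $Z$, and the second for the points in $Z$.
\item ${}^bHF(L,L)\cong H^*(L;\KK)\oplus H^*(L\cap Z;\KK)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{bijection}, $L\cap Z$ and $L'\cap Z$ bound no discs of positive area in $F$, so both summands are defined. Hamiltonian isotopies of $M$ restrict to Hamiltonian isotopies of $F$, and they lift to $Y$ by Lemma \ref{lift} b). This gives a). Item b) follows from Lemma \ref{lift} c), and item c) from $\wt L\cong L$.
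\end{proof}

\begin{remark}
On a surface, a strip in $Y$ that crosses $S$ projects to a lune pinched at a point of $Z$. This is the shape of the crossing lunes of \cite{KL}, and c) has the same rank as the group computed there. We have not compared the two constructions at chain level.
\end{remark}

\subsection{The Arnold inequalities}

\begin{thm}\label{arnold}
Let $L$ be a closed $b$-Lagrangian in a closed $b$-symplectic manifold. There is $\hbar>0$, with $\hbar\ge A(L)$, such that the following holds. If $\|H\|<\hbar$ and $\varphi(L)$ is transverse to $L$, then
\begin{align*}
\#\big((L\cap\varphi(L))\setminus Z\big)&\ \ge\ \dim H^*(L;\ZZ_2),\\
\#\big(L\cap\varphi(L)\cap Z\big)&\ \ge\ \dim H^*(L\cap Z;\ZZ_2).
\end{align*}
\end{thm}

The deformation $\omega'$ depends on $H$, and so does its resolution. To obtain $\hbar>0$ when $A(L)=0$, we need an estimate that is uniform in the deformation. We first put $\omega$ and $L$ in normal form near $Z$.

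\begin{lemma}\label{collar}
There is a tubular neighborhood $r\colon U\to Z$, with a fiberwise norm $|x|=e^s$, such that $L\cap U=r^{-1}(L\cap Z)$ and
\[
\omega=ds\wedge r^*\theta+r^*\eta
\]
for some closed form $\eta\in\Omega^2(Z)$.
\end{lemma}

\begin{proof}
Choose a tubular neighborhood in which $L=r^{-1}(L\cap Z)$. The form $\tau=\omega-ds\wedge r^*\theta$ is smooth and closed, and it pulls back to zero on $L$. Let $\eta$ be its pullback to $Z$. The radial homotopy formula gives $\tau-r^*\eta=d\alpha$, where $\alpha$ vanishes at the points of $Z$ and pulls back to zero on $L$.

The $b$-forms $\omega-t\,d\alpha$, $t\in[0,1]$, agree along $Z$. So they are $b$-symplectic near $Z$, and $L$ is Lagrangian for each of them. The Moser vector field vanishes on $Z$ and is tangent to $L$, and its flow gives the required neighborhood.
\end{proof}

We use this neighborhood in \eqref{deform}, and omit $r^*$ from the notation.

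\begin{prop}\label{uniform}
There is $\hbar_0>0$ with the following property. Let $\omega'$ be given by Lemma \ref{tischler} for any Hamiltonian isotopy, with $\beta$ sufficiently small. Let $F$ be the union of the leaves of $\omega'$ that meet $L$, and let $Y$ be the resolution along $F$. Then there are compatible structures $J$ on $Y$ and $j$ on $F$, with $(Y,J)$ tame, such that
\[
\hbar(Y,\wt L,J)\ge\hbar_0\qquad\text{and}\qquad\hbar(F,L\cap Z,j)\ge\hbar_0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a uniform estimate on $M\setminus Z$.} Let $R$ be a vector field on $Z$ spanning $\ker\eta$, with $\theta(R)=1$. Fix an $\eta$-compatible complex structure $j$ on $TZ/\langle R\rangle$. On $U$ we have
\[
\omega'=ds\wedge\theta_s+\eta,\qquad \theta_s=\theta+k'(s+T)\,\beta .
\]
Define $J'$ on $U$ by $J'\partial_s=R/\theta_s(R)$, and by $J'=j$ on $\ker\theta_s\cong TZ/\langle R\rangle$. It is compatible with $\omega'$. For $s\ge-T$ it does not depend on $\beta$ or $T$, so after shrinking $U$ we can extend it to $M$ in a fixed way. Note that $|ds|=1$ on $U$.

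As $\beta\to0$, the pair $(\omega',J')$ converges with all derivatives, uniformly in $T$, to a pair that is translation invariant on the ends of $M\setminus Z$. The submanifold $L\setminus Z$ is translation invariant there too. The interior and boundary monotonicity lemmas \cite{Sikorav} therefore give $\hbar_0>0$, independent of $T$ and of the small form $\beta$, such that:
\begin{quote}
$(*)$ A nonconstant holomorphic sphere, or disc with boundary on $L$, has area at least $\hbar_0$ inside the unit ball around any of its points.
\end{quote}
This estimate is local: it only uses the part of the curve in that ball.

Let $u$ be a nonconstant $j$-holomorphic sphere in a leaf of $\theta':=\theta+\beta$, or such a disc with boundary on $L\cap Z$. It lifts to the double cover $\{s=-T-2\}$ of $Z$, where it is $J'$-holomorphic with the same area. So
\begin{equation}\label{leafbound}
\operatorname{area}(u)\ge\hbar_0 .
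\end{equation}
This proves the estimate for $F$.

\emph{Step 2: the structure $J$.} We work near one component of $Z$. Write $\theta'=dy$ for a fibration $y\colon Z\to\RR/c\ZZ$ with connected fibers. Let $\widehat Z\to Z$ be the double cover defined by the normal bundle. The region $\{s<-T-1\}\cup Z$ is doubly covered by $\widehat Z\times(-\epsilon,\epsilon)$, with the form $\frac{dx}{x}\wedge dy+\eta$.

Let $(\Sigma,\Omega_\Sigma)$ be the resolution of the annulus $\big((-\epsilon,\epsilon)\times\RR/c\ZZ,\ \frac{dx}{x}\wedge dy\big)$ along the finite set $\{0\}\times y(F)$. The part of $Y$ over our region is then doubly covered by the fiber product
\[
W=\widehat Z\times_{\RR/c\ZZ}\Sigma,\qquad\text{with the form }\ \Omega_\Sigma+\eta .
\]
The bundle $W\to\Sigma$ has the horizontal distribution $\ker\eta$, which is symplectically orthogonal to the fibers.

Choose a compatible complex structure on the logarithmic tangent bundle of the blown-up annulus. We take it invariant under $x\mapsto-x$, and equal to $\partial_s\mapsto\partial_y$ for $s\ge-T-5$. Let $J$ be its horizontal lift, together with $j$ on the fibers. Then $J$ descends to $Y$ and agrees with $J'$ for $s\ge-T-5$, so we extend it by $J'$. By Lemma \ref{tame}, $(Y,J)$ is tame. The projection $W\to\Sigma$ is holomorphic.

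\emph{Step 3: the estimate on $Y$.} Let $u$ be a nonconstant $J$-holomorphic sphere, or disc with boundary on $\wt L$. Suppose first that $u$ has a point outside $S\cup\{s<-T-2\}$. Then $J=J'$ on the unit ball around that point, and $(*)$ applies.

Otherwise $u$ lifts to $W$. Its projection to $\Sigma$ is a holomorphic sphere, or a holomorphic disc with boundary on one of the disjoint arcs $\{p=0\}$ over which $\wt L$ lies. Since $\Sigma$ has no closed component and the arcs are contractible, this projection is null-homotopic. So it has zero area and is constant. Thus $u$ lies in a fiber of $W$, and \eqref{leafbound} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arnold}]
Put $\hbar=\max(\hbar_0,A(L))$. Given $H$, choose $\omega'$, $Y$, $J$ and $j$ as in Proposition \ref{uniform}. By that proposition and Proposition \ref{core} b), we have $\hbar(Y,\wt L,J)\ge\hbar$. The first inequality now follows from Proposition \ref{core} a).

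By Corollary \ref{bijection} and Lemma \ref{lift} d), the areas of the spheres and discs in $(F,L\cap Z)$ are regularized areas of discs in $(M,L)$. So $\hbar(F,L\cap Z,j)\ge\hbar$ as well. The isotopy of $L\cap Z$ inside the closed symplectic manifold $F$ is generated by $H|_F$, whose norm is at most $\|H\|$. Theorem \ref{chekanov} gives the second inequality. (If $\dim M=2$, then $L\cap Z$ is a finite set fixed by $\varphi$, and this inequality is trivial.)
\end{proof}

\begin{exs}\label{exs}
\begin{enumerate}[a)]
\item \emph{Sharpness.} By \cite[Theorem 2.13]{GZ}, a neighborhood of $L$ is modeled on ${}^bT^*L$. For small $h\in C^\infty(L)$, the graph of $dh$, viewed as a $b$-form, is a Hamiltonian deformation of $L$. It meets $L$ at the critical points of $h$ outside $Z$, and at the critical points of $h|_{L\cap Z}$. The intersection is transverse if both functions are Morse and $dh$ has no zero on $Z$. If $(L,L\cap Z)$ is a sphere with its equator, a generic linear function gives equality in both estimates.

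\item \emph{There is no bound on each side separately.} In a), let $L$ be a circle meeting $Z$ twice. The two critical points of $h$ can be placed on either arc.

\item \emph{Dense leaves.} On $(\RR/2\pi\ZZ)^4$ consider
\[
\omega=\frac{dx_1}{\sin x_1}\wedge(dy_1+a\,dy_2)+dx_2\wedge dy_2,\qquad a\notin\mathbb Q .
\]
The torus $L=\{y_1=y_2=0\}$ is $b$-Lagrangian and $\pi_2(M,L)=0$. So every transverse Hamiltonian deformation of $L$ meets it in at least four points outside $Z$ and four points in $Z$.

\item \emph{Surfaces.} Let $L$ be any circle crossing $Z$ transversely in a closed surface, and let $F=L\cap Z$. The lift $\wt L$ meets a properly embedded line of $S$ exactly once. So it is essential in the open surface $Y$, and $\pi_2(Y,\wt L)=0$. Thus $L\in\mathcal L_F$, and by Theorem \ref{HF} the inequalities hold with no bound on $\|H\|$, even if $L$ is not weakly exact.
\end{enumerate}
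\end{exs}

\subsection{Exact $b$-Lagrangians in $b$-cotangent bundles}

Let $(N,Z_N)$ be a closed connected $b$-manifold, and let $Z$ be the part of ${}^bT^*N$ over $Z_N$. A $b$-Lagrangian $L\subset{}^bT^*N$ is \emph{exact} if the tautological $b$-form pulls back to $df$ for some $f\in C^\infty(L)$.

We use the following results \cite{FSS,Abouzaid,Kragh}, for a closed connected manifold $Q$. Every closed connected exact Lagrangian in $T^*Q$ projects to $Q$ by a homotopy equivalence, and any two such Lagrangians intersect.

\begin{thm}\label{nearby}
Let $L\subset{}^bT^*N$ be a closed connected exact $b$-Lagrangian. Then the projections $L\to N$ and $L\cap Z\to Z_N$ are homotopy equivalences.
\end{thm}

\begin{proof}
In cotangent coordinates the tautological form is $y\,\frac{dx}{x}+\sum y_i\,dx_i$. Since $df$ has no residue, $y=0$ on $L\cap Z$. The dual of the anchor, $T^*N\to{}^bT^*N$, is given by $y=xp$ and preserves the tautological forms. It is thus the resolution along $F=\{x=y=0\}\cong T^*Z_N$. As in Lemma \ref{lift} a), $L$ lifts to a closed exact Lagrangian in $T^*N$. So $L\to N$ is a homotopy equivalence, and in particular it is onto.

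The components of $L\cap Z$ are disjoint closed exact Lagrangians in $T^*Z_N$. Over each component of $Z_N$ there is at least one, by surjectivity. There is at most one, since any two would intersect. This one projects by a homotopy equivalence.
\end{proof}

\section{Strong $b$-coisotropic submanifolds and leafwise fixed points}\label{sec:coiso}

In this section $C$ is a closed strong $b$-coisotropic submanifold with smooth quotient $q\colon C\to B$, as in case (II) of Section \ref{sec:background}. Examples are the zero levels of moment maps for free actions of compact connected groups \cite[\S3.3]{GZ}.

\subsection{The statement}

A point $c\in C$ is a \emph{leafwise fixed point} of $\varphi$ if $\varphi(c)\in C$ and $q(\varphi(c))=q(c)$. At such a point we put
\[
K_c=\{v\in T_cC:\ d\varphi(v)\in TC,\ \ dq(d\varphi(v))=dq(v)\}.
\]
We will see that $K_c\ne0$ whenever $c\in Z$. This reflects the fact that $\varphi$ preserves each leaf of $Z$.

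\begin{defi}
The map $\varphi$ is \emph{nondegenerate along $C$} if $K_c$ has the least possible dimension at every leafwise fixed point. That is, $K_c=0$ for $c\notin Z$, and $\dim K_c=1$ for $c\in Z$.
\end{defi}

\begin{thm}\label{leafwise}
If $\|H\|<A(C)$ and $\varphi$ is nondegenerate along $C$, then $\varphi$ has at least $\dim H^*(C;\ZZ_2)$ leafwise fixed points in $C\setminus Z$.
\end{thm}

For $Z=\emptyset$ this is Ziltener's theorem \cite{Ziltener}.

\subsection{The proof}

We apply Proposition \ref{core} to the graph $\Gamma=\{(c,q(c)):c\in C\}\subset M\times B$, after lifting it to the blow-up considered in \cite{GuLi} and \cite[\S2.2]{GZ}.

\begin{proof}[Proof of Theorem \ref{leafwise}]
\emph{Step 1: the manifold $X$.} The form $\omega-\omega_B$ is log-symplectic on $M\times B$, with divisor $(Z\times B)\cup(M\times Z_B)$. Let $X$ be the blow-up along $Z\times Z_B$. Let $E$ be the exceptional divisor, and $D'$ the union of the two proper transforms.

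Let $x$ and $x'$ be local defining functions for $Z$ and $Z_B$. In the chart $x'=ux$ we have $\frac{dx'}{x'}=\frac{dx}{x}+\frac{du}{u}$, and the other chart is symmetric. So the blow-down induces an isomorphism of logarithmic cotangent bundles, and $\omega-\omega_B$ is log-symplectic on $(X,E\cup D')$. Its residue along $E$ is the pullback of $\theta-\theta_B$, which is smooth. We are thus in the setting of Section \ref{sec:resolution}. The flow of $H$ on $X$ covers $\varphi_t\times\mathrm{id}$.

\emph{Step 2: the Lagrangian.} Since $q$ is a $b$-map, $u=(x'\circ q)/x$ is smooth and nonzero on $C$ near $Z$. So $\Gamma$ lifts to a submanifold $L\cong C$ of $X$, which is disjoint from $D'$ and transverse to $E$. It has half the dimension of $X$, and $i^*\omega=q^*\omega_B$. Hence $L$ is an admissible Lagrangian.

Choose adapted data as in Lemma \ref{finitepart}. Then
\[
\omega-\omega_B=(\sigma-\sigma_B)+d\big(\ell\,\wt\theta-\ell_B\,\wt\theta_B\big)
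\]
is a regularization, with $\wt\vartheta=\wt\theta-\wt\theta_B$. Indeed, $\ell-\log|x|$ and $\ell_B-\log|x|$ are both smooth across $E\setminus D'$, and condition iii) of Definition \ref{def:reg} holds because the data are adapted.

\emph{Step 3: areas.} A disc in $X$ with boundary on $L$ projects to a pair of discs, $f$ in $M$ and $g$ in $B$. The boundary of $f$ lies in $C$, and $q$ maps it to the boundary of $g$. Since $q$ is a fiber bundle, the radial contraction of $g$ lifts to an annulus in $C$. This annulus starts at the boundary of $f$ and ends in a fiber of $q$.

Attach the annulus to $f$. Since $i^*\sigma=q^*\sigma_B$, the resulting disc has regularized area $\int f^*\sigma-\int g^*\sigma_B$. So the infimum in Proposition \ref{core} b) is at least $A(C)$.

\emph{Step 4: intersections.} Let $\Gamma'=(\varphi\times\mathrm{id})(\Gamma)$, and let $L'$ be its lift to $X$. The points of $\Gamma\cap\Gamma'$ correspond to the leafwise fixed points $c$, and $T\Gamma\cap T\Gamma'\cong K_c$ at such a point. So $L$ and $L'$ are transverse away from $E$, and $(L\cap L')\setminus E$ corresponds to the leafwise fixed points in $C\setminus Z$.

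It remains to check \eqref{slopes}. Let $c\in Z$ be a leafwise fixed point, and consider at the corresponding point of $\Gamma\cap\Gamma'$ the surjective linear map
\[
(dx,\,dx',\,\wt\theta-\wt\theta_B)\colon T(M\times B)\to\RR^3 .
\]
It vanishes on the vectors tangent to $\Gamma\cap(Z\times Z_B)$ or to $\Gamma'\cap(Z\times Z_B)$. So it sends $T\Gamma$ and $T\Gamma'$ onto lines, spanned by vectors $(1,u,p)$ and $(1,u',p')$. It follows that $T\Gamma+T\Gamma'$ has codimension at least one, so $\dim K_c\ge1$. If the two lines coincide, the codimension is at least two, and $\dim K_c\ge2$. By nondegeneracy, the lines are distinct.

Now $L$ and $L'$ meet over this point exactly when $u=u'$. In that case $p\ne p'$, which is condition \eqref{slopes}. Proposition \ref{core} completes the proof.
\end{proof}

\begin{remark}
A map without leafwise fixed points is nondegenerate along $C$. So for $\|H\|<A(C)$ there is always at least one leafwise fixed point, with no further assumption on $\varphi$.
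\end{remark}

\end{document}
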